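\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Spectral shift for arbitrary disorder]
{The averaged spectral shift function and the density of states for arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral shift function, integrated density of states, alloy type model, Bernoulli disorder}
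\subjclass[2020]{35J10, 81Q10, 82B44}

\begin{abstract}
We consider alloy type Schr\"odinger operators on $\RR^d$, with or without a magnetic field.
We prove that the expectation of the spectral shift function of a compactly supported perturbation is locally
bounded in the energy, provided only that the bounded coupling constants are not deterministic. Bernoulli
variables are allowed, and localization is not assumed. This answers a question of Hundertmark, Killip,
Nakamura, Stollmann and Veseli\'c.

It follows that the integrated density of states is a Lipschitz function of the single site distribution
in the Kolmogorov distance, a statement which contains the optimal Wegner bound for the integrated density of
states. We also show that at every energy the mean eigenvalue count of a cube obeys its volume asymptotics
with an error of surface order.
\end{abstract}

\maketitle

\section{Introduction and Results}

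In this paper we ask how many eigenvalues of a random Schr\"odinger operator cross a given energy when the
potential is changed in a bounded region. This number is measured by the spectral shift function (SSF).
On the lattice it is at most the rank of the perturbation. On $\RR^d$, $d\ge2$, there is no deterministic
bound, as examples of Kirsch \cite{Kirsch} and of Raikov and Warzel \cite{RW} show.

Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c \cite{HKNSV} proved that the singularities of the SSF are
at most logarithmic, in an integral sense. They asked whether averaging over a random background removes
them even if the single site distribution is rough. We show that it does, for every distribution other than a point mass.

\medskip

The operators under consideration are
\[
H_\omega=H_A+V_\omega,\qquad H_A=(-i\nabla-A)^2,\qquad V_\omega=V_\per+\sum_{x\in\ZZ^d}\omega_x\,u(\cdot-x).
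\]
The vector potential $A$ is the sum of a linear field and a $\ZZ^d$-periodic $C^1$ field, and $V_\per$ is bounded and
$\ZZ^d$-periodic. The single site potential $u$ is bounded, has compact support, and obeys
$u\ge\kappa\chi_{B(0,r_0)}$ for some $\kappa>0$ and $0<r_0<1/2$. The $\omega_x$ are independent with a common
compactly supported distribution $\mu$, which we call \emph{non-degenerate} if it is not a point mass.

Let $\Lambda_l=(-l/2,l/2)^d$ and let $H^l_\omega$ be the Dirichlet restriction of $H_\omega$ to $\Lambda_l$.
Some results use the \emph{covering condition} of \cite[Theorem 3]{HKNSV},
\begin{equation}\label{e-cover}
u\ge\kappa\chi_{\Lambda_1}.
\end{equation}
The SSF is normalized by $\Tr[\varphi(H_2)-\varphi(H_1)]=\int\varphi'(E)\,\xi(E,H_2,H_1)\,dE$ and by the
requirement that it vanish below both spectra.

\begin{thm}\label{t-SSF}
Let $\mu$ be non-degenerate and $E_0\in\RR$.\\[0.1em]
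i{\rm)} Assume \eqref{e-cover}. For all $M,r>0$ there is a constant $C$ such that
\begin{equation}\label{e-main}
\EE\,\big|\xi(E,H_\omega+w_2,H_\omega+w_1)\big|\le C\qquad\text{for almost all }E\le E_0,
\end{equation}
whenever the real, possibly random, potentials $w_1,w_2$ obey $|w_j|\le M\chi_{\Lambda_r}$.\\[0.1em]
ii{\rm)} Without \eqref{e-cover}, the bound \eqref{e-main} holds for $w_1=(a-\omega_0)u$ and $w_2=(b-\omega_0)u$
if $a<b$, $\mu((-\infty,a])>0$ and $\mu([b,\infty))>0$.
\end{thm}

\noindent
\textbf{Remarks:} i) The question in \cite{HKNSV} concerns $w_1=-\omega_0u$ and $w_2=(1-\omega_0)u$.
Part i) answers it for every non-degenerate $\mu$. For Bernoulli variables with values $0$ and $1$, part ii)
answers it however small the support of $u$ is.

\smallskip\noindent
ii) Non-degeneracy is necessary. For $\mu=\delta_0$ the model includes the planar Landau Hamiltonian, whose SSF diverges
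at the Landau levels \cite{RW}.

\smallskip\noindent
iii) The closest earlier results are the pointwise bounds on averaged SSFs of Combes, Hislop and Klopp
\cite{CHK-SSF} and of Gebert \cite{Gebert}; see also \cite{AENSS,DGHKM}. They concern distributions with a density and
rest on spectral averaging, which is not available for discrete $\mu$.

\smallskip

Let $\cN_\mu$ be the integrated density of states (IDS), that is, the right continuous version of
$\lim_{l\to\infty}l^{-d}\,\EE\Tr\chi_{(-\infty,E]}(H_\omega^l)$. The Kolmogorov distance of two distributions is
\[
d_K(\mu,\nu)=\sup_{v\in\RR}\big|\mu((-\infty,v])-\nu((-\infty,v])\big| .
\]

\begin{thm}\label{t-Lip}
Let $\mu$ be non-degenerate and assume \eqref{e-cover}. For all $E_0$ and $M$ there is a constant $C$ such that
every probability measure $\nu$ on $[-M,M]$ satisfies
\[
\sup_{E\le E_0}|\cN_\mu(E)-\cN_\nu(E)|\le C\,d_K(\mu,\nu).
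\]
\end{thm}

\noindent
\textbf{Remarks:} i) For the lattice model this holds with $C=1$, because one coupling constant is a perturbation of rank one.
In the continuum, moduli of continuity with respect to the weak topology were obtained by Hislop and Marx \cite{HMarx}
and by Shamis \cite{Shamis}.

\smallskip\noindent
ii) If $\nu$ is the translate of $\mu$ by $\varepsilon/\kappa$, then $\cN_\nu(E+\varepsilon)\le\cN_\mu(E)$. Hence
\[
\cN_\mu(E+\varepsilon)-\cN_\mu(E)\le C\sup_v\mu([v,v+\varepsilon]).
\]
This is the bound of \cite{HKNSV} without its logarithm, first proved by Combes, Hislop and Klopp \cite{CHK}.
It is useless for small $\varepsilon$ if $\mu$ has an atom. Another choice of $\nu$ gives information for all $\mu$:

\begin{cor}\label{c-log}
Let $A=0$, let $\mu$ be non-degenerate and assume \eqref{e-cover}. For every $\alpha<3d/4$ and $E_0\in\RR$ there is a $C$ such that
$\cN_\mu(E+\varepsilon)-\cN_\mu(E)\le C|\log\varepsilon|^{-\alpha}$ for $E\le E_0$ and $0<\varepsilon\le1/2$.
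\end{cor}

For comparison, Germinet and Klein \cite{GK} obtained $\alpha<3d/8$ in the localized region at the bottom of the spectrum, and
Bourgain and Klein \cite{BKlein} obtained smaller exponents for arbitrary bounded potentials in $d\le3$.

Our last theorem does not need the covering condition.

\begin{thm}\label{t-vol}
Let $\mu$ be non-degenerate. For each $E_0$ there is a $C$ such that
\[
\big|\,\EE\Tr\chi_{(-\infty,E]}(H^l_\omega)-l^d\,\cN_\mu(E)\big|\le C\,l^{d-1}\qquad\text{for all }E\le E_0,\ l\ge1 .
\]
\end{thm}

For distributions with a density, bounds of surface order are due to Dietlein, Gebert, Hislop, Klein and M\"uller
\cite{DGHKM} in the localized region, and to Gebert \cite{Gebert} outside of it.

We point out three limitations. Only the first moment of the SSF is bounded. Our potentials are bounded,
whereas \cite{HKNSV} allows Kato class singularities. And we do not obtain H\"older continuity of the IDS
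in the energy for Bernoulli variables.

\smallskip

Let us describe the proof. If we add a small random constant to the potential on a cube of fixed size, the averaged SSF
in that cube is easily bounded. The problem is to remove this artificial disorder. We do so through a sequence of scales, using
a constant of size $e^{-R^5}$ on a cube of side $R$. Once it is present at the previous scale, such a constant changes the eigenvalue
count by only $O(R^{1/5})$ in mean square. The proof of this fact combines unique continuation with
an estimate of Sperner type, a pairing introduced by Bourgain and Kenig \cite{BKenig}.

Next, the averaged SSF of a site is a covariance between the eigenvalue count and a function of the coupling constant at that site.
By orthogonality, an error $O(R^{1/5})$ in the count changes the mean of $R^d$ such covariances by only $O(R^{1/5-d/2})$.
This is summable over the scales. It controls all perturbations which the disorder itself can produce.
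Arbitrary perturbations are then reached by a sampling inequality for positive matrices.

Section \ref{s-det} contains the deterministic estimates and Section \ref{s-prob} the averaging argument.
The theorems are proved in Section \ref{s-proofs}.

\section{Deterministic bounds on the SSF}\label{s-det}

\subsection{Counting functions}
We may assume that the operators in the theorems are bounded below by $-E_0$, and we consider only $|E|\le E_0$.
Fix a large cube $\Lambda$ and write $H_A^\Lambda$ for the Dirichlet restriction of $H_A$. For a bounded potential $V$ let
$N(V)=N^\Lambda(V)$ be the number of eigenvalues of $H^\Lambda_A+V$ in $(-\infty,E]$. We put $H=H_A^\Lambda+V-E$ and,
when it exists, $G=H^{-1}$.

Cubes $Q_s=Q_s(y)=y+\Lambda_s$ are centered at lattice points. We write $\chi_s$ for the characteristic function of
$Q_s$, and $\|f\|_{Q_s}=\|\chi_sf\|$. By magnetic translation, local estimates need only be proved for $y=0$.

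The potentials to which we apply this section are bounded in terms of the data of the theorems.
We fix $K\ge1$ such that all of them obey $|V|\le K-1$. Constants $c,C$ may depend on the model, on $E_0$ and on $K$, but never on $\Lambda$ or $E$.

Let $V_Q^\pm$ be equal to $\pm K$ on the cube $Q$ and to $V$ elsewhere. The largest spectral shift that can be produced in $Q$ is
\[
\Xi(Q)=\Xi(V;Q)=N(V_Q^-)-N(V_Q^+).
\]
It increases with $Q$ and \emph{does not depend on the values of $V$ in $Q$}. Any two potentials which are bounded by $K$
and agree with $V$ outside $Q$ have counting functions differing by at most $\Xi(Q)$.

If $G$ exists and $W\ge0$ is a bounded operator, the Birman--Schwinger principle states that
\begin{equation}\label{e-BS}
\begin{split}
N(V-W)-N(V)&=\#\{\text{eigenvalues of }W^{1/2}GW^{1/2}\text{ in }[1,\infty)\},\\
N(V)-N(V+W)&=\#\{\text{eigenvalues of }W^{1/2}GW^{1/2}\text{ in }(-\infty,-1)\}.
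\end{split}
\end{equation}
Let $n(Q,\eta)=n(V;Q,\eta)$ be the number of eigenvalues of $\chi_QG\chi_Q$ of modulus at least $1/\eta$.
By \eqref{e-BS}, for $0<\eta<1$,
\begin{equation}\label{e-nXi}
N(V)-N(V+\eta\chi_Q)\le n(Q,\eta)\le\Xi(Q)\le n(Q,2K).
\end{equation}

\subsection{Consequences of interior regularity}

\begin{lem}\label{l-comp}
Let $s\ge1$, $0<h\le1$ and $Q_{s+h}\subset\Lambda$. There is an orthogonal projection $P$ in $L^2(Q_s)$, independent of $V$ and
of rank at most $C(s^2/h)^d$, such that for $f\in D(H)$
\[
\|f\|_{Q_s}\le\|Pf\|+\frac{1}{4(1+2K)}\big(\|f\|_{Q_{s+h}}+\|Hf\|_{Q_{s+h}}\big).
\]
\end{lem}

\begin{proof}
Caccioppoli's inequality and the bound $|A|\le Cs$ on $Q_s(0)$ give
$\|\nabla f\|_{Q_s}\le Csh^{-1}(\|f\|_{Q_{s+h}}+\|Hf\|_{Q_{s+h}})$.
Divide $Q_s$ into equal cubes of side comparable to $ch/s$, with $c$ small. Let $P$ project onto the functions which are constant on each of them, and apply Poincar\'e's inequality.
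\end{proof}

Part i) of the next lemma is a local relative of the singular value bound of \cite{HKNSV}. Part ii) is a
version of the fractional moment bound of \cite{AENSS}.

\begin{lem}\label{l-local}
i{\rm)} If $G$ exists, $s,k\ge1$ and $Q_{s+1}\subset\Lambda$, then
\[
\Xi(Q_s)\le C(sk)^{2d}+n(Q_{s+1},e^{-k}).
\]
ii{\rm)} Let $R\ge3$, $Q_R\subset\Lambda$ and $0<\eta\le1$. Then $G_t=(H+t\eta\chi_R)^{-1}$ exists for all but finitely many $t\in[0,1]$, and
\[
\int_0^1\|\chi_{R-2}G_t\chi_{R-2}\|^{1/2}\,dt\le CR^{4d}\eta^{-1/2}.
\]
\end{lem}

\begin{proof}
i) By \eqref{e-nXi} there is a subspace of $L^2(Q_s)$, of dimension at least $\Xi(Q_s)$, whose elements $g$ satisfy $\|g\|\le2K\|Gg\|_{Q_s}$.
Put $m=\lceil k+\log 2K\rceil$ and $s_i=s+i/m$. For $0\le i<m$ let $P_i$ be given by Lemma \ref{l-comp} for $Q_{s_i}\subset Q_{s_{i+1}}$.
The conditions $P_iGg=0$ lower the dimension by at most $Cm(s^2m)^d\le C(sk)^{2d}$. Under these conditions $f=Gg$ obeys
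$\|f\|_{Q_{s_i}}\le\frac14\|f\|_{Q_{s_{i+1}}}$ for each $i$. Hence $\|\chi_{s+1}Gg\|\ge4^m\|g\|/(2K)\ge e^k\|g\|$, and the min-max principle gives the claim.

ii) By unique continuation the eigenvalues of $H+t\eta\chi_R$ increase strictly with $t$. This gives the first assertion.
If $\Gamma=\chi_RG_{t_0}\chi_R$, then $\chi_RG_t\chi_R=\Gamma(1+(t-t_0)\eta\Gamma)^{-1}$. So for a unit vector $e\in L^2(Q_R)$,
the function $\langle e,G_te\rangle$ is a Stieltjes transform, in the variable $t\eta$, of a discrete measure of mass at most one.
By Boole's identity its modulus exceeds $\lambda$ on a set of $t$ of measure at most $2/(\eta\lambda)$. By polarization, for unit vectors $e,e'\in L^2(Q_R)$,
\begin{equation}\label{e-Boole}
\int_0^1|\langle e',G_te\rangle|^{1/2}\,dt\le C\eta^{-1/2}.
\end{equation}
Now iterate Lemma \ref{l-comp}, starting from $Q_{R-2}$, with $h_i=(i+1)^{-2}$, $i\ge0$. Since $\sum h_i<2$, we obtain
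\[
\|f\|_{Q_{R-2}}\le\|(H+t\eta\chi_R)f\|+\sum_i4^{-i}\|P_if\|\le\|(H+t\eta\chi_R)f\|+\sum_jc_j|\langle e_j,f\rangle| .
\]
Here the $e_j$ run through orthonormal bases of the ranges of the $P_i$, and $c_j$ is the corresponding $4^{-i}$.
Thus $\sum_jc_j^{1/2}\le CR^{2d}$. Using this inequality twice, we find
\[
\|\chi_{R-2}G_t\chi_{R-2}\|\le1+\sum_jc_j\|G_te_j\|_{Q_{R-2}}\le1+\sum_jc_j+\sum_{j,j'}c_jc_{j'}|\langle e_{j'},G_te_j\rangle| .
\]
Take square roots term by term and apply \eqref{e-Boole}.
\end{proof}

\subsection{Unique continuation from a sparse net}
Put
\[
\gamma=\frac1{10(d+1)},\qquad \ell=\rho^{1-\gamma}.
\]
We call a potential $W$ a \emph{$\rho$-net} if $0\le W\le2K\chi_{3\rho}$ and if every point of $Q_{2\rho}$ has distance less than $\ell$ from
some $x\in\ZZ^d\cap Q_{2\rho}$ with $W\ge\kappa$ on $B(x,r_0)$. Such $x$ will be called net points. A net needs only $O(\rho^{d\gamma})$ of them.

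\begin{lem}\label{l-net}
There is a $\rho_1$ with the following property. Let $\rho\ge\rho_1$, $Q_{3\rho}\subset\Lambda$ and
$\|\chi_{3\rho}G\chi_{3\rho}\|\le\exp(\exp(\rho^{\gamma/2}))$. If $W_+$ and $W_-$ are $\rho$-nets, then
\[
n(Q_\rho,e^{-\rho^5})\le N(V-W_-)-N(V+W_+).
\]
\end{lem}

\begin{proof}
We use the following Carleman estimate \cite[Theorem 2.1]{NRT}. On $B(0,r)$ there is a weight $w$ with $|x|/(er)\le w(x)\le|x|/r$ such that
\[
\int\big(\tau r^2w^{1-2\tau}|\nabla g|^2+\tau^3w^{-1-2\tau}|g|^2\big)\le C_d\,r^4\int w^{2-2\tau}|\Delta g|^2
\]
for $\tau\ge\tau_d$ and all $g\in H^2$ supported in $B(0,r)\setminus\{0\}$.

Take $r=2e^3\ell$. On $B(0,r)$ we have $|\Delta g|\le|Hg|+Cr|\nabla g|+Cr^2|g|$. For $\tau\ge C\ell^4$ the lower order terms can be absorbed, and
$\|w^{-\tau}g\|\le\|w^{-\tau}Hg\|$. Apply this to $f$ times a cutoff which equals one for $r_0/2\le|x|\le r/2$ and vanishes unless $r_0/4\le|x|\le3r/4$.
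Estimate the commutator terms by Caccioppoli's inequality. Relative to its minimum on $B(0,\ell)$, the function $w^{-\tau}$ is at most $e^{-2\tau}$
for $|x|\ge r/2$ and at most $(4e\ell/r_0)^\tau$ for $|x|\ge r_0/4$. So for large $\ell$, every $\tau\ge C\ell^4$ and every lattice point $x$ with $B(x,r)\subset\Lambda$,
\begin{equation}\label{e-3ball}
\|f\|_{B(x,\ell)}\le\ell^{2\tau}\big(\|f\|_{B(x,r_0)}+\|Hf\|_{B(x,r)}\big)+e^{-\tau}\|f\|_{B(x,r)} .
\end{equation}

Let $W$ be a $\rho$-net and $k_0=\exp(\rho^{\gamma/2})$. We claim that
\begin{equation}\label{e-net}
\|f\|_{Q_\rho}\le e^{\rho^4}\big(\|W^{1/2}f\|+\|Hf\|_{Q_{2\rho}}+e^{-k_0}\|f\|_{Q_{2\rho}}\big).
\end{equation}
Normalize the bracket to be at most one. Suppose $s+4r\le2\rho$ and $\|f\|_{Q_{s+4r}}\le e^k$ with $k\ge\rho^4$.
Cover $Q_s$ by balls $B(x,\ell)$ which meet it and are centered at net points. Then $B(x,r)\subset Q_{s+4r}$.
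For large $\rho$ we may take $\tau=k/(4\log\rho)$ in \eqref{e-3ball}, and we get
\[
\|f\|_{Q_s}\le C\rho^d(e^{k/2}+e^{k-\tau})\le\exp\Big(\Big(1-\frac1{8\log\rho}\Big)k\Big).
\]
Start with $k=k_0$ on $Q_{2\rho}$. There is room for $c\rho^\gamma$ such steps between $Q_{2\rho}$ and $Q_\rho$, and
$k_0(1-1/(8\log\rho))^{c\rho^\gamma}<1$ for large $\rho$. Hence the exponent falls below $\rho^4$ on the way, which proves \eqref{e-net}.

From now on $G$ denotes the compression of the resolvent to $L^2(Q_{3\rho})$. By \eqref{e-net} and the hypothesis,
$\|\chi_\rho Gg\|\le e^{\rho^4}(\|W^{1/2}Gg\|+2\|g\|)$. Therefore the map $(W^{1/2}Gg,g)\mapsto\chi_\rho Gg$ extends to a bounded operator:
\[
\chi_\rho G=T_1W^{1/2}G+T_2,\qquad\|T_1\|,\|T_2\|\le3e^{\rho^4}.
\]
Combining this identity with its adjoint gives
\[
\chi_\rho G\chi_\rho=T_1\big(W^{1/2}GW^{1/2}\big)T_1^*+T_1W^{1/2}T_2^*+T_2\chi_\rho .
\]
Take $W=W_+$. By \eqref{e-BS}, the form of $\chi_\rho G\chi_\rho$ is at least $-Ce^{2\rho^4}$ on a subspace of codimension at most $N(V)-N(V+W_+)$.
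In the same way it is at most $Ce^{2\rho^4}$ on a subspace of codimension at most $N(V-W_-)-N(V)$. Since $Ce^{2\rho^4}<e^{\rho^5}$ for large $\rho$, the lemma follows.
\end{proof}

\section{Averaging over the disorder}\label{s-prob}

\subsection{Reduction to Bernoulli variables}
By a \emph{Bernoulli potential} we mean
\[
V=V_0+\sum_{x\in\ZZ^d}\sigma_xu_x,\qquad u_x\ge\kappa\chi_{B(x,r_0)},\qquad\supp u_x\subset Q_{\rho_0}(x),
\]
where $V_0$ and the $u_x$ are not random, and the $\sigma_x\in\{0,1\}$ are independent with $p_x=\PP\{\sigma_x=1\}\in[p,1-p]$.
A random potential is \emph{admissible} if it is a Bernoulli potential conditionally on some $\sigma$-algebra $\cF$, with non-random
$\kappa,p>0$ and $\rho_0\ge1$. Constants may depend on these parameters.

The potential $V_\omega$ is admissible, by the following variant of the Bernoulli decomposition of \cite{AGKW}.
Choose $a<b$ and $q>0$ with
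\begin{equation}\label{e-abq}
\mu((-\infty,a])\ge q,\qquad\mu([b,\infty))\ge q .
\end{equation}
Let $\mu_1$ and $\mu_4$ be one half of the restrictions of $\mu$ to these two half lines. Let $\mu_2$ and $\mu_3$ be the restrictions of $\mu-\mu_1-\mu_4$ to
$(-\infty,\frac{a+b}2]$ and $(\frac{a+b}2,\infty)$. Each $\mu_i$ has mass at least $q/2$.
To sample $\omega_x$, choose one of the pairs $(\mu_1,\mu_3)$, $(\mu_2,\mu_4)$ with probability equal to its total mass,
and draw a value from each of its two normalized members. Let $\cF$ be generated by these data. Finally, keep the upper value ($\sigma_x=1$) or the lower one ($\sigma_x=0$) with
probabilities proportional to the two masses.

The two values differ by at least $(b-a)/2$, and we can take $p=q/2$. So $V_\omega$ is admissible after $\kappa$ is multiplied by $(b-a)/2$.
Under \eqref{e-cover} we also have $u_x\ge\kappa\one_x$, where $\one_x$ is the characteristic function of $Q_1(x)$.
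All constants will depend on $\mu$ only through $a,b,q$ and a bound on its support.

\subsection{The effect of an exponentially small random constant}
In the rest of this section, $\|\cdot\|_{L^2}$ is the norm with respect to all random variables.

\begin{prop}\label{p-apriori}
There are $\beta=\beta(d)\ge1$ and $R_1$ such that the following holds. Let $V$ be admissible, $R\ge R_1$ and $Q_R(z)\subset\Lambda$. Put
$V_t=V+te^{-R^5}\chi_{Q_R(z)}$, with $t$ uniform on $[0,1]$ and independent of $V$.\\[0.1em]
i{\rm)} If $y\in Q_{3R/5}(z)$ and $1\le\rho\le R/5$, then $\|\Xi(V_t;Q_\rho(y))\|_{L^2}\le C(\rho+\log R)^\beta$.\\[0.1em]
ii{\rm)} If $y\in Q_{R/2}(z)$ and $\rho=R/100$, then $\|n(V_t;Q_\rho(y),e^{-\rho^5})\|_{L^2}\le C\rho^{1/5}$.
\end{prop}

\begin{proof}
By conditioning we may assume that $V$ is a Bernoulli potential.

\emph{Step 1: a crude bound.} Let $\cG=2+\|\chi_{R-2}G_t\chi_{R-2}\|$, with cubes centered at $z$. Lemma \ref{l-local}.ii) gives
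$\EE\,\cG^{1/2}\le Ce^{R^5}$, so $\PP\{\log\cG>s\}\le Ce^{-s/4}$ for $s\ge4R^5$. Lemma \ref{l-local}.i) with $k=1+\log\cG$ gives
$\Xi_*:=\Xi(V_t;Q_{R-3}(z))\le C(R\log\cG)^{2d}$. With $\Omega_1=\{\log\cG>4R^5\}$ it follows that
\begin{equation}\label{e-crude}
\EE\,\Xi_*^2\le CR^{24d},\qquad\EE\{\Xi_*^2;\Omega_1\}\le C .
\end{equation}
Let $\rho_2\ge\max(\rho_0,\rho_1)$ be a large constant, and let $\rho_*$ be the least number $\ge\rho_2$ with $\exp(\rho_*^{\gamma/2})\ge4R^5$.
Then $\rho_*\le C(\log R)^{2/\gamma}\le R/100$ if $R_1$ is large.

\emph{Step 2: random nets.} Let $y\in Q_{3R/5}(z)$ and $\rho_*\le\rho\le R/10$, so that $Q_{3\rho}(y)\subset Q_{R-3}(z)$. Put
\[
g(\rho)=\EE\,\Xi(V_t;Q_\rho(y))^2,\quad n=n(V_t;Q_\rho(y),e^{-\rho^5}),\quad X=\ZZ^d\cap Q_{2\rho}(y),
\]
and $\delta=\rho^{-d+1/10}\le p/2$. Write $\sigma_x=\chi\{U_x\le p_x\}$ with independent uniform variables $U_x$.
Let $V^s$ arise from $V_t$ on replacing $p_x$ by $p_x+s$ for all $x\in X$, and set
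\[
W_\pm=\pm(V^{\pm\delta}-V^0),\qquad\Theta=N(V^{-\delta})-N(V^\delta),\qquad I_x=\chi\{|U_x-p_x|\le\delta\}.
\]
Let $\Omega_2$ be the event that $W_+$ or $W_-$ is not a $\rho$-net, or that $\sum_{x\in X}I_x>4\delta|X|$.
Since $\delta\ell^d=\rho^\gamma$, a union bound over cubes of side $c\ell$ and Chernoff's inequality give $\PP(\Omega_2)\le Ce^{-c\rho^\gamma}$.

Outside $\Omega_1\cup\Omega_2$, Lemma \ref{l-net} gives $n\le\Theta$. In any case $n\le\Xi':=\Xi(V_t;Q_{3\rho}(y))\le\Xi_*$,
and $\Xi'$ is independent of $(U_x)_{x\in X}$. Thus
\begin{equation}\label{e-n2}
\EE\,n^2\le\EE\{\Theta^2;\Omega_2^c\}+Ce^{-c\rho^\gamma}g(3\rho)+C .
\end{equation}

\emph{Step 3: proof of i{\rm)}.} Let $\EE_X$ be the expectation over $(U_x)_{x\in X}$ alone. Up to a term which does not depend on these variables or on $s$,
$N(V^s)$ takes values in $[0,\Xi']$. Let $\sigma_x^s=\chi\{U_x\le p_x+s\}$. Differentiating the product measure and using the Cauchy--Schwarz inequality, we get for $|s|\le\delta$
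\[
\Big|\frac d{ds}\EE_XN(V^s)\Big|=\Big|\EE_X\Big\{N(V^s)\sum_{x\in X}\frac{\sigma_x^s-p_x-s}{(p_x+s)(1-p_x-s)}\Big\}\Big|\le C|X|^{1/2}\,\Xi' .
\]
Hence $\EE_X\Theta\le C\delta\rho^{d/2}\Xi'\le C\rho^{-2/5}\Xi'$. As $0\le\Theta\le\Xi'$, this yields $\EE\,\Theta^2\le C\rho^{-2/5}g(3\rho)$.

Now apply Lemma \ref{l-local}.i) with $s=\rho$ and $k=(\rho+1)^5$, and then \eqref{e-n2} with $\rho+1$ in place of $\rho$. The result is
\[
g(\rho)\le C\rho^{24d}+C\rho^{-2/5}g(4\rho),\qquad\rho_*\le\rho\le R/20,
\]
with $C$ independent of $\rho_2$. Choose $\rho_2$ so that $C\rho_2^{-2/5}4^{24d}\le1/2$. Then $\tilde g(\rho)=\rho^{-24d}g(\rho)$ obeys
$\tilde g(\rho)\le C+\frac12\tilde g(4\rho)$ in this range. By \eqref{e-crude}, $\tilde g\le C$ on $[R/20,R/5]$. So $\tilde g\le C$ on $[\rho_*,R/5]$.
Since $g$ is increasing, i) follows with $\beta=24d/\gamma$.

\emph{Step 4: proof of ii{\rm)}.} Pass from $V^{-\delta}$ to $V^\delta$ one site of $X$ at a time. This gives $\Theta\le\sum_{x\in X}I_x\Xi_x$,
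where $\Xi_x$ is the value of $\Xi(Q_{\rho_0}(x))$ for the intermediate potential reached at $x$. The variable $\Xi_x$ is independent of $U_x$.
The intermediate potential has the same form as $V_t$, with $p/2$ in place of $p$, and $x\in Q_{3R/5}(z)$. So i) gives $\EE\,\Xi_x^2\le C(\log R)^{2\beta}$.
By the Cauchy--Schwarz inequality,
\[
\EE\{\Theta^2;\Omega_2^c\}\le4\delta|X|\sum_{x\in X}\EE\{I_x\Xi_x^2\}\le C(\delta|X|)^2(\log R)^{2\beta}\le C\rho^{2/5}.
\]
The second term in \eqref{e-n2} is bounded, by i). This proves ii).
\end{proof}

\subsection{A bound on covariances}
Let $m_j=100^j$ and $\eta_j=\exp(-(4m_j)^5)$. From now on $\Lambda=\Lambda_{4m_J}$ unless stated otherwise.
For $j\le J$ let $\cD_j$ be the partition of $[0,m_J)^d$ into cubes $D=y_D+[0,m_j)^d$ with $y_D\in m_j\ZZ^d$.
A set $X\subset\ZZ^d\cap[0,m_J)^d$ is \emph{$\rho$-thick} if, whenever $m_j\ge2\rho$, each $D\in\cD_j$ contains either no point of $X$ or at least $m_j/(2\rho)$ points.

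\begin{prop}\label{p-cov}
Let $V$ be admissible, $\rho\ge1$, $Y\ge2$, $m_J\ge R_1+2\rho$, and let $X$ be $\rho$-thick. Let $Z_x$, $x\in X$, be independent random variables with
\[
\EE Z_x=0,\qquad\EE|Z_x|\le2,\qquad\EE Z_x^2\le Y,
\]
such that $Z_x$ is independent of the restriction of $V$ to the complement of $Q_\rho(x)$. Let $N_\lambda$ denote the counting function at energy $\lambda$. Then
\[
\Big|\frac1{\eta_J}\int_{E-\eta_J}^E\sum_{x\in X}\EE\{Z_xN_\lambda(V)\}\,d\lambda\Big|\le C(\rho+\log Y)^\beta\,|X| .
\]
\end{prop}

\begin{proof}
Let $t_0,\dots,t_J$ be uniform on $[0,1]$, and independent of each other and of everything else. For $D\in\cD_j$ put $Q_D=Q_{4m_j}(y_D)$ and
\[
V_D=V_{D'}+t_j\eta_j\chi_{Q_D},
\]
where $D'\in\cD_{j+1}$ is the cube containing $D$. For $j=J$ we read $V_{D'}=V$. In that case $Q_D=\Lambda$, so the quantity to be estimated is $|S_J|$, where
\[
S_j=\sum_{D\in\cD_j}\ \sum_{x\in X\cap D}\EE\{Z_xN(V_D)\}.
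\]
Let $j_0$ be the least $j$ with $m_j\ge R_1+(\rho Y)^2$, or $J$ if that is smaller.

Let $j_0\le j<J$ and $D\in\cD_j$. By \eqref{e-nXi}, $0\le N(V_{D'})-N(V_D)\le n(V_{D'};Q_D,\eta_j)$.
Proposition \ref{p-apriori}.ii) applies with $R=4m_{j+1}$, $z=y_{D'}$, $y=y_D$ and $t=t_{j+1}$, since the remaining part of $V_{D'}$ is admissible.
It bounds the $L^2$ norm of this difference by $Cm_j^{1/5}$. Independence and thickness give
\[
\Big\|\sum_{x\in X\cap D}Z_x\Big\|_{L^2}\le(Y|X\cap D|)^{1/2}\le(2\rho Y/m_j)^{1/2}\,|X\cap D| .
\]
By the Cauchy--Schwarz inequality,
\[
|S_J-S_{j_0}|\le C(\rho Y)^{1/2}|X|\sum_{j_0\le j<J}m_j^{-3/10}\le C|X| .
\]

Finally let $D\in\cD_{j_0}$, $x\in X\cap D$ and $Q=Q_\rho(x)$. We have $0\le N(V_D)-N((V_D)^+_Q)\le\Xi(V_D;Q)$, and
$Z_x$ is independent of both $N((V_D)_Q^+)$ and $\Xi(V_D;Q)$. By Proposition \ref{p-apriori}.i),
\[
|\EE\{Z_xN(V_D)\}|\le2\,\EE\,\Xi(V_D;Q)\le C(\rho+\log m_{j_0})^\beta\le C(\rho+\log Y)^\beta .
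\]
Summing over $x$ bounds $S_{j_0}$.
\end{proof}

\section{Proofs of the theorems}\label{s-proofs}

\subsection{Perturbations produced by the disorder}
We first recall how to pass to infinite volume; compare \cite{HMueller}. Fix an interval $I\subset[-E_0,E_0]$.
Constants will not depend on $I$ unless this is indicated.

\begin{lem}\label{l-limit}
Let $V_1\le V_2$ be random potentials which are bounded by $K$ and agree outside $\Lambda_\rho$. Then
$|I|^{-1}\int_I\EE\{N^\Lambda(V_1)-N^\Lambda(V_2)\}\,dE$ is at most $C_I\rho^d$ for every cube $\Lambda$. As $\dist(0,\RR^d\setminus\Lambda)\to\infty$, it converges to
\[
\langle N(V_1)-N(V_2)\rangle:=\frac1{|I|}\int_I\EE\,\xi(E,H_A+V_2,H_A+V_1)\,dE .
\]
\end{lem}

\begin{proof}
In finite or infinite volume, $t\int e^{-tE}\xi\,dE$ is the trace of the difference of the two semigroups. The Feynman--Kac--It\^o formula \cite{BHL}
writes this trace as an integral over Brownian loops $b$ which stay in $\Lambda$. The modulus of the integrand is at most $e^{tK}\int_0^t(V_2-V_1)(b_s)\,ds$.
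The integral of this majorant over all loops is $te^{tK}(4\pi t)^{-d/2}\|V_2-V_1\|_1$. So the Laplace transforms of the positive measures
$\EE\{N^\Lambda(V_1)-N^\Lambda(V_2)\}\,dE$ are $O(\rho^d)$, and they converge for every $t>0$ by dominated convergence. The continuity theorem for Laplace transforms finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-SSF}.ii{\rm)}]
Apply Proposition \ref{p-cov} to $V_\omega$ with $X=\ZZ^d\cap[0,m_J)^d$, $\rho=\rho_0$ and
\[
Z_x=\frac{\chi\{\omega_x\le a\}}{\mu((-\infty,a])}-\frac{\chi\{\omega_x\ge b\}}{\mu([b,\infty))}.
\]
By monotonicity, $\EE\{Z_xN\}\ge\EE\{N|_{\omega_x=a}-N|_{\omega_x=b}\}\ge0$. Cover $I$ by $\lceil|I|/\eta_J\rceil$ intervals of length $\eta_J$. For large $J$
we see that the mean of the middle term over $x\in X$ and $E\in I$ is at most $C$. Every $x\in X$ has distance at least $m_J$ from $\partial\Lambda$.
By translation covariance and Lemma \ref{l-limit}, the limit $J\to\infty$ gives $\langle N|_{\omega_0=a}-N|_{\omega_0=b}\rangle\le C$.
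Since $C$ does not depend on $I$, the claim follows by Lebesgue differentiation.
\end{proof}

The same argument applies to a block of sites. Let $\rho\ge\rho_0$ be an integer and $\cB=\ZZ^d\cap\Lambda_{3\rho}$.
Let $V^{(0)}$ and $V^{(1)}$ arise from $V_\omega$ by setting $\sigma_x=0$, respectively $\sigma_x=1$, for all $x\in\cB$.
Condition on $\cF$, and take $X=4\rho\ZZ^d\cap[0,m_J)^d$ and
\[
Z_x=\frac{\chi\{\sigma=0\text{ on }x+\cB\}}{\PP\{\sigma=0\text{ on }x+\cB\mid\cF\}}-\frac{\chi\{\sigma=1\text{ on }x+\cB\}}{\PP\{\sigma=1\text{ on }x+\cB\mid\cF\}} .
\]
Proposition \ref{p-cov} applies with $4\rho$ in place of $\rho$ and $Y=2p^{-|\cB|}$. Averaging over $\cF$ and letting $J\to\infty$, we obtain
\begin{equation}\label{e-block}
\langle N(V^{(0)})-N(V^{(1)})\rangle\le C\rho^{\beta d}.
\end{equation}

\subsection{Arbitrary perturbations}
For $S\subset\ZZ^d$ put $\one_S=\sum_{x\in S}\one_x$. We shall use partitions of unity $\sum\phi_i^2=1$ whose transition layers have width one.
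Let $K_0=K_0(d)$ be a bound for their localization error $\sum|\nabla\phi_i|^2$ in the IMS formula.

The next lemma says that, on average, a strong perturbation on a small part of $\cB$ does little more than the change from $V^{(0)}$ to $V^{(1)}$.
The last step of its proof is the leverage score argument of randomized linear algebra \cite{CLMMPS}.

\begin{lem}\label{l-sample}
Assume \eqref{e-cover} and $\Lambda_{4\rho}\subset\Lambda$. If $\Sigma_1,\dots,\Sigma_m$ are disjoint subsets of $\cB$, then for almost all $E$
\begin{multline*}
\sum_{i=1}^m\EE\{N(V_\omega-K_0\one_{\Sigma_i})-N(V_\omega+K_0\one_{\Sigma_i})\}\\
\le m\,\EE\{N(V^{(0)})-N(V^{(1)})\}+C\,\EE\,\Xi(V_\omega;\Lambda_{4\rho}).
\end{multline*}
\end{lem}

\begin{proof}
Condition on $\cF$ and on the $\sigma_x$ with $x\notin\cB$. This fixes $V^{(0)}$, $V^{(1)}$ and $\Xi=\Xi(V_\omega;\Lambda_{4\rho})$.
For almost all $E$ the resolvents $G^{(0)},G^{(1)}$ of these two potentials exist almost surely. Let $S=\{x\in\cB\mid\sigma_x=1\}$, so that $V_\omega\ge V^{(0)}+\kappa\one_S$.

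Put $\theta=1/(\kappa+2K_0)$ and $\Gamma=\one_\cB G^{(0)}\one_\cB$, and let $T=\Gamma\chi_{[\theta,\infty)}(\Gamma)$. By \eqref{e-BS} and the choice of $K$,
\[
\rank T\le N(V^{(0)}-2\theta^{-1}\one_\cB)-N(V^{(0)})\le\Xi .
\]
Define $W=(T+\theta)^{-1}$ on the range of $\one_\cB$ and $W=0$ on its complement.
All eigenvalues of $W^{1/2}\Gamma W^{1/2}$ are less than one, so $N(V^{(0)}-W)=N(V^{(0)})$. By the min-max principle, for $\Sigma\subset\cB$ the difference
$N(V_\omega-K_0\one_\Sigma)-N(V^{(0)})$ is at most the number of negative directions of the form $W+\kappa\one_S-K_0\one_\Sigma$.

Given $f$ in the range of $\one_\cB$, put $v=T^{1/2}Wf$ and $v'=\theta^{1/2}Wf$. Then $f=T^{1/2}v+\theta^{1/2}v'$ and $\langle f,Wf\rangle=\|v\|^2+\|v'\|^2$. Moreover
\[
\|\one_Sf\|^2\ge\tfrac12\|\one_ST^{1/2}v\|^2-\theta\|v'\|^2,\qquad\|\one_\Sigma f\|^2\le2\|\one_\Sigma T^{1/2}v\|^2+2\theta\|v'\|^2 .
\]
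On the range of $T$ define $M_x=\frac\kappa2T^{1/2}\one_xT^{1/2}\ge0$ and $M_S=\sum_{x\in S}M_x$. With $K_1=4K_0/\kappa$, the choice of $\theta$ gives
\[
\langle f,(W+\kappa\one_S-K_0\one_\Sigma)f\rangle\ge\langle v,(1+M_S-K_1M_\Sigma)v\rangle .
\]
On a subspace where the last form is negative definite, $(1+K_1)M_\Sigma>1+M_{S\cup\Sigma}$. Therefore
\[
N(V_\omega-K_0\one_\Sigma)-N(V^{(0)})\le(1+K_1)\Tr\big[M_\Sigma(1+M_{S\cup\Sigma})^{-1}\big]\le(1+K_1)\sum_{x\in\Sigma}\lambda_x,
\]
where $\lambda_x=\Tr[M_x(1+M_{S\cup\{x\}})^{-1}]$. The variable $\lambda_x$ is independent of $\sigma_x$, and
\[
\sum_{x\in\cB}\sigma_x\lambda_x=\Tr\big[M_S(1+M_S)^{-1}\big]\le\rank T\le\Xi .
\]
Hence $\sum_{x\in\cB}\EE\lambda_x\le\Xi/p$, and so $\sum_i\EE\{N(V_\omega-K_0\one_{\Sigma_i})-N(V^{(0)})\}\le C\,\Xi$.

For the other sign, use $V_\omega\le V^{(1)}-\kappa\one_{\cB\setminus S}$ and $\Gamma=-\one_\cB G^{(1)}\one_\cB$. Now $N(V^{(1)}+W)=N(V^{(1)})$, so that
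$N(V^{(1)})-N(V_\omega+K_0\one_\Sigma)$ is at most the number of negative directions of $W+\kappa\one_{\cB\setminus S}-K_0\one_\Sigma$.
The rest of the argument is unchanged, with $1-\sigma_x$ in place of $\sigma_x$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-SSF}.i{\rm)}]
Let $\rho\ge\max(\rho_0,10)$ be an integer, $Q=\Lambda_\rho$ and $V=V_\omega$. For odd $s\in[\rho,2\rho]$ let $\Sigma_s=\ZZ^d\cap(\Lambda_{s+2}\setminus\Lambda_s)$.
These are at least $\rho/3$ disjoint subsets of $\cB$, and $\one_{\Sigma_s}$ is the characteristic function of the shell $\Lambda_{s+2}\setminus\Lambda_s$.

Let $U$ and $U'$ be bounded potentials which agree outside $\Lambda_s$. Use IMS localization to $\Lambda_{s+2}$ and $\Lambda\setminus\overline{\Lambda_s}$.
The inner part has at most $C\rho^d$ eigenvalues below $E_0$, and the outer part is a Dirichlet restriction of the operator with potential $U'-K_0\one_{\Sigma_s}$. Thus
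\[
N(U)\le C\rho^d+N(U'-K_0\one_{\Sigma_s}).
\]
Apply this to $(U,U')=(V_Q^-,V)$ and to $(U,U')=(V+K_0\one_{\Sigma_s},V_Q^++K_0\one_{\Sigma_s})$. This yields
\[
\Xi(V;Q)\le C\rho^d+N(V-K_0\one_{\Sigma_s})-N(V+K_0\one_{\Sigma_s}).
\]
Average over $s$ and use Lemma \ref{l-sample} and \eqref{e-block}. For $h(\rho)=\langle\Xi(V_\omega;\Lambda_\rho)\rangle$ we obtain
\[
h(\rho)\le C\rho^{\beta d}+C\rho^{-1}h(4\rho).
\]
Choose $\rho_3\ge\max(r,\rho_0,10)$ with $C\rho_3^{-1}4^{\beta d}\le1/2$. The supremum $h_*$ of $\rho^{-\beta d}h(\rho)$ over the integers $\rho\ge\rho_3$ is finite by Lemma \ref{l-limit}.
It satisfies $h_*\le C+h_*/2$, so it is bounded independently of $I$. By Lebesgue differentiation, the expected SSF of the pair $H_A+V_Q^\pm$, with $Q=\Lambda_{\lceil\rho_3\rceil}$,
is at most $C$ almost everywhere on $[-E_0,E_0]$. This SSF dominates $|\xi(E,H_\omega+w_2,H_\omega+w_1)|$, because the SSF is additive and is non-negative for non-negative perturbations.
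\end{proof}

\subsection{The integrated density of states}

\begin{proof}[Proof of Theorem \ref{t-Lip}]
We may assume $\supp\mu\subset[-M,M]$. Since the IDS is bounded, we may also assume $d_K(\mu,\nu)\le q/2$.
Then the measures $\mu_s=(1-s)\mu+s\nu$, $0\le s\le1$, satisfy \eqref{e-abq} with $q/2$ in place of $q$. So the last proof gives $h(\rho_0)\le C$ uniformly in $s$ and $I$.

Let $\Lambda=\Lambda_l$, and let $\EE_s$ be the expectation for the distribution $\mu_s$. The function $F_x(v)=\EE_s\{N|_{\omega_x=v}\}$ is monotone, and its
variation on $[-M,M]$ is at most $\EE_s\,\Xi(Q_{\rho_0}(x))$. Integrating by parts, as in \cite[Section 3]{HKNSV}, we get
\[
\Big|\frac d{ds}\EE_sN\Big|=\Big|\sum_x\int F_x\,d(\nu-\mu)\Big|\le d_K(\mu,\nu)\sum_x\EE_s\,\Xi(Q_{\rho_0}(x)).
\]
The sums run over those $x$ for which $Q_{\rho_0}(x)$ meets $\Lambda_l$. Integrate over $s\in[0,1]$, average over $E\in I$, divide by $l^d$ and let $l\to\infty$.
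Lemma \ref{l-limit} and dominated convergence give $|I|^{-1}\int_I|\cN_\mu-\cN_\nu|\,dE\le Cd_K(\mu,\nu)$. As $I$ and $E_0$ are arbitrary and both functions are right continuous, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-log}]
Let $\ell$ be a large odd integer and $\delta=\ell^{-d}\log^2\ell$. Obtain $\omega'$ from $\omega$ by adding one to each coupling constant, independently with probability $\delta$.
Its single site distribution $\nu$ obeys $d_K(\mu,\nu)\le\delta$. Tile $\Lambda_l$, with $l$ an odd multiple of $\ell$, by cubes of side $\ell$.
Obtain $\omega''$ from $\omega'$ by adding one at the center of each tile in which nothing has been added. The expected number of such tiles is at most $l^de^{-\log^2\ell}$.

The potential $V_{\omega''}-V_\omega\ge0$ is at least $\kappa$ on a ball of radius $r_0$ in every tile. By the eigenvalue lifting theorem of \cite{NTTV},
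such a perturbation raises every eigenvalue in a bounded energy range by at least $4\varepsilon:=\exp(-C\ell^{4/3}\log\ell)$.

Let $\varphi$ be smooth and decreasing, equal to one below $E+2\varepsilon$ and to zero above $E+4\varepsilon$, with $|\varphi'|\le1/\varepsilon$.
By \cite[Theorem 2]{HKNSV}, changing one coupling constant changes $\Tr\varphi(H^l)$ by at most $C|\log\varepsilon|^d$. Letting $l\to\infty$, we obtain
\[
\cN_\nu(E+\varepsilon)\le\cN_\mu(E)+C|\log\varepsilon|^de^{-\log^2\ell}.
\]
Theorem \ref{t-Lip} now gives $\cN_\mu(E+\varepsilon)-\cN_\mu(E)\le C\ell^{-d}\log^2\ell$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-vol}]
For $d=1$ a Dirichlet point is a perturbation of rank one and the claim is immediate, so let $d\ge2$. By domain monotonicity it suffices to treat odd $l\ge3$.
Dirichlet bracketing gives $\EE N^{\Lambda_l}\le l^d\cN_\mu(E)$.

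For the converse, let $k=l-1$, and let $X$ consist of the points of $\ZZ^d\cap[0,m_J)^d$ with at least one coordinate in $k\ZZ$.
This set is $1$-thick because $d\ge2$, and $|X|\le Cm_J^d/l$ for large $J$. We erect walls along $X$ at random. Let
$V=V_\omega+K_0\sum_{x\in X}\zeta_x\one_x$, with new independent variables $\zeta_x\in\{0,1\}$ of mean $s$. Then $V$ is admissible and
\[
\frac d{ds}\EE N(V)=\sum_{x\in X}\EE\{Z_xN(V)\},\qquad Z_x=\frac{\zeta_x-s}{s(1-s)} .
\]
Proposition \ref{p-cov} applies with $\rho=1$ and $Y=1/(s(1-s))$. Since $(1+\log Y)^\beta$ is integrable in $s$, the average of
$\EE\{N(V_\omega)-N(V_\omega+K_0\one_X)\}$ over the energies in $[E-\eta_J,E]$ is at most $C|X|$.

Let $m=\lfloor(m_J-1)/k\rfloor$ and $\Omega=(\frac12,mk-\frac12)^d$. Use IMS localization to $\Lambda\setminus\overline\Omega$ and to the $m^d$ cubes
$kz+(-\frac12,k+\frac12)^d$, $z\in\{0,\dots,m-1\}^d$. These cubes are lattice translates of $\Lambda_l$, and the localization error is at most $K_0\one_X$.
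Together with $N^{\Lambda\setminus\overline\Omega}\le N^\Lambda-N^\Omega$, this gives
\[
\EE N^\Omega(V_\omega)\le m^d\,\EE N^{\Lambda_l}(V_\omega)+\EE\{N^\Lambda(V_\omega)-N^\Lambda(V_\omega+K_0\one_X)\}.
\]
Average over $[E-\eta_J,E]$, divide by $m_J^d$ and let $J\to\infty$. We obtain
\[
\cN_\mu(E-0)\le(l-1)^{-d}\,\EE\Tr\chi_{(-\infty,E]}(H_\omega^l)+C/l .
\]
The right hand side is right continuous in $E$, so $\cN_\mu(E-0)$ may be replaced by $\cN_\mu(E)$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz,
Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} 163 (2006), 343--413.

\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel,
On Bernoulli decompositions for random variables, concentration bounds, and spectral localization,
\emph{Probab. Theory Related Fields} 143 (2009), 219--238.

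\bibitem{BKenig} J.~Bourgain and C.~E.~Kenig,
On localization in the continuous Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005), 389--426.

\bibitem{BKlein} J.~Bourgain and A.~Klein,
Bounds on the density of states for Schr\"odinger operators, \emph{Invent. Math.} 194 (2013), 41--72.

\bibitem{BHL} K.~Broderix, D.~Hundertmark and H.~Leschke,
Continuity properties of Schr\"odinger semigroups with magnetic fields, \emph{Rev. Math. Phys.} 12 (2000), 181--225.

\bibitem{CLMMPS} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng and A.~Sidford,
Uniform sampling for matrix approximation, \emph{Proc. ITCS 2015}, 181--190.

\bibitem{CHK} J.-M.~Combes, P.~D.~Hislop and F.~Klopp,
An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators,
\emph{Duke Math. J.} 140 (2007), 469--498.

\bibitem{CHK-SSF} J.-M.~Combes, P.~D.~Hislop and F.~Klopp,
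Some new estimates on the spectral shift function associated with random Schr\"odinger operators, arXiv:math-ph/0605030.

\bibitem{DGHKM} A.~Dietlein, M.~Gebert, P.~D.~Hislop, A.~Klein and P.~M\"uller,
A bound on the averaged spectral shift function and a lower bound on the density of states for random Schr\"odinger operators on $\RR^d$, arXiv:1606.01579.

\bibitem{Gebert} M.~Gebert,
A lower Wegner estimate and bounds on the spectral shift function for continuum random Schr\"odinger operators, arXiv:1807.10060.

\bibitem{GK} F.~Germinet and A.~Klein,
A comprehensive proof of localization for continuous Anderson models with singular random potentials, \emph{J. Eur. Math. Soc.} 15 (2013), 53--143.

\bibitem{HMarx} P.~D.~Hislop and C.~A.~Marx,
Dependence of the density of states on the probability distribution, part II, arXiv:1904.01118.

\bibitem{HMueller} P.~D.~Hislop and P.~M\"uller,
The spectral shift function for compactly supported perturbations of Schr\"odinger operators on large bounded domains,
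\emph{Proc. Amer. Math. Soc.} 138 (2010), 2141--2150.

\bibitem{HKNSV} D.~Hundertmark, R.~Killip, S.~Nakamura, P.~Stollmann and I.~Veseli\'c,
Bounds on the spectral shift function and the density of states, \emph{Comm. Math. Phys.} 262 (2006), 489--503.

\bibitem{Kirsch} W.~Kirsch,
Small perturbations and the eigenvalues of the Laplacian on large bounded domains, \emph{Proc. Amer. Math. Soc.} 101 (1987), 509--512.

\bibitem{NRT} I.~Naki\'c, C.~Rose and M.~Tautenhahn,
A quantitative Carleman estimate for second order elliptic operators, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 915--938; arXiv:1502.07575.

\bibitem{NTTV} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn and I.~Veseli\'c,
Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schr\"odinger operators,
\emph{Anal. PDE} 11 (2018), 1049--1081.

\bibitem{RW} G.~D.~Raikov and S.~Warzel,
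Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials,
\emph{Rev. Math. Phys.} 14 (2002), 1051--1072.

\bibitem{Shamis} M.~Shamis,
On the continuity of the integrated density of states in the disorder, arXiv:1903.12222.

\end{thebibliography}

\end{document}
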